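\documentclass[prl,aps,floatfix,tightenlines,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Hybrid Quantum Repeater with Pure Entanglement from Single Lossy Pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the light lost between the stations of a hybrid quantum
repeater need not decohere the memories. Our scheme uses coherent pulses,
weak dispersive interactions with spins, and homodyne detection. Small spin
registers place each pulse on a phase-space lattice matched to the fiber
transmission $T$. When $1/(1-T)$ is an integer, every pulse leaves the
neighboring memories in a known pure state, up to an infidelity that falls
exponentially with the number of register spins. For any $T\ge 3/4$, a single
pulse yields with certainty a maximally entangled state of Schmidt rank
$\lfloor 1/[2(1-T)]\rfloor$; the channel capacity forbids ranks above
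$1/(1-T)$. Over 10~km, nine-spin registers herald a Bell pair with
probability at least $0.8$ and fidelity above $0.9999$, without purification.
With larger memories and hashing, the same scheme approaches the capacity for
every $T$. Local operations are assumed ideal.
\end{abstract}

\maketitle

A quantum repeater divides a long fiber into segments, entangles the memories
at the ends of each segment, and joins the segments by entanglement swapping
\cite{Briegel}. In the hybrid repeater of van Loock {\it et al.}
\cite{vanLoock}, a bright coherent pulse is phase shifted by one spin at each
end of a segment and is then measured by homodyne detection. The light lost
in the fiber carries a record of the first spin. For a 10~km segment, with
transmission $T=2/3$, the resulting pairs have fidelity $F\approx0.77$ at a
success probability $P_{\rm s}\approx0.36$, and they must be purified. Better
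receivers improve these numbers \cite{USD,Azuma09,Cui}, up to a limit found
by Azuma and Kato \cite{AzumaKato} for one qubit entangled with coherent
states. Their bound allows arbitrary local processing. It gives $F\le0.84$ at
$T=2/3$ and $P_{\rm s}=0.8$ \cite{note}, and it permits unit fidelity only as
$P_{\rm s}\to0$. Squeezed probes \cite{Praxmeyer} and rings of more than two
coherent states \cite{Bergmann,McIntyre} have also been studied.

The limit for all protocols is the two-way capacity $Q_2=-\log_2(1-T)$ ebits
per pulse \cite{PLOB}. It can be approached by processing long blocks of
two-mode squeezed states \cite{RCI,Winnel,Mandal}. Dhara, Jiang, and Guha
\cite{Dhara} link memory registers through Gottesman-Kitaev-Preskill grid
states \cite{GKP} sent to a midpoint. At low loss they come within about one
ebit of the capacity, again after hashing many pairs. Multimode grid codes
attain the unassisted capacity for suitable $T$, but a single-mode grid code
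retains a finite error even at infinite energy and with near-optimal decoding
\cite{Zheng}.

In this Letter, we remove the decoherence due to fiber loss pulse by pulse,
using the optical resources of Ref.~\cite{vanLoock} and several spins per
station. Write $T=b/a$ and $c=a-b$ with positive integers $a,b,c$. Our
protocol leaves two memories, of dimensions $a$ and $b$, in a known state of
rank at most $c$, up to an error that vanishes as the auxiliary registers
grow. For $c=1$ this state is pure. We derive from it a deterministic source
of maximal entanglement for $T\ge3/4$ and a heralded source with
$P_{\rm s}>0.8$ for $T=2/3$. To our knowledge, no earlier scheme obtains an
arbitrarily good Bell pair with certainty from one lossy mode. For large $c$,
the distillable entanglement converges exponentially to $Q_2$.

Two earlier ideas enter the construction. Grid states can be prepared and
measured by phase estimation with qubits \cite{Travaglione,Terhal}. Moreover,
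Wang and Jiang \cite{WangJiang} showed that a beam splitter of rational
transmission passes grid codes perfectly if a matching grid state is injected
into its second port. That port is inaccessible in a fiber. Here it stays in
the vacuum, and it is a measurement at the receiver that projects the lost
light onto a grid state.

The interaction between a spin and the probe is
$\hat U=\exp(-i\theta\hat N|1\rangle\langle1|)$, where $\hat N$ is the photon
number and $\theta$ may be small \cite{vanLoock}. Flipping the spin before
and after $\hat U$, and adding a fixed phase shift, gives $\hat U^\dagger$.
Together with displacements $\hat D$, we obtain exactly
\begin{eqnarray}\label{cd}
\lefteqn{\hat D(-\alpha)\,\hat U^\dagger\hat D(\alpha)\,\hat U}\nonumber\\
&=&|0\rangle\langle0|
+e^{i|\alpha|^2\sin\theta}\,|1\rangle\langle1|\,
\hat D\big(\alpha e^{i\theta}-\alpha\big).
\end{eqnarray}
A bright offset $\alpha$ thus turns the weak interaction into any desired
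controlled displacement \cite{qubus}. With one such gate per spin, a register
holding the binary number $m$ applies $\hat W^m$ to the probe, for any
displacement $\hat W$. As in the bounds quoted above, we take all local
operations, including gates between spins, to be ideal.

To estimate an eigenvalue $e^{2\pi i\varphi}$ of $\hat W$, we prepare $r$
spins in the state $\sum_{m=0}^{L-1}w_m|m\rangle$, with $L=2^r$ and
$w_m=\sqrt{2/(L+1)}\sin[\pi(m+1)/(L+1)]$ \cite{Berry}. We apply $\hat W^m$
and measure the register in a Fourier basis with a uniformly random offset.
The outcome $\tau\in[0,1)$ multiplies each eigenstate by $K(\varphi-\tau)$,
where $K(\epsilon)=\sum_m w_me^{2\pi im\epsilon}$. The error
$\epsilon\in[-\frac12,\frac12)$ therefore has the even density
$|K(\epsilon)|^2$ for every probe state. Since
$\sum_m w_mw_{m+1}=\cos[\pi/(L+1)]$, the mean of $\sin^2\pi\epsilon$ is
$\sin^2[\pi/(2L+2)]$. Using $|\epsilon|\le\frac12|\sin\pi\epsilon|$, we find
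\begin{equation}\label{mse}
\mathbb E\,\epsilon^2\le\pi^2/(16L^2).
\end{equation}

We now describe the entanglement distribution. The sent, received, and lost
modes are assigned the integers $d=a$, $b$, and $c$, respectively. For each
mode we use the scaled quadrature $x=q\sqrt{d/2\pi}$, with
$[\hat q,\hat p]=i$, and the displacement $(\hat V_df)(x)=f(x+d)$. On the
sent mode we also use $\hat Z=e^{2\pi i\hat x/a}$, which commutes with
$\hat V_a$.

The sender starts with a coherent pulse and estimates the phases of $\hat Z$
and $\hat V_a$. She displaces the probe so that both estimates become zero.
She also applies $\hat Z^\nu$, with $\nu$ drawn uniformly from
$\{0,\dots,a-1\}$ and then discarded, which simplifies the analysis. Her
memory $A$, prepared in a uniform superposition, then shifts the probe wave
function,
\begin{equation}
\psi(x)\to a^{-1/2}\sum_{j=0}^{a-1}|j\rangle_A\,\psi(x-j),
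\end{equation}
and the pulse enters the fiber. The receiver estimates the phase of
$\hat V_b$, with outcome $\tau$. His memory $B$ shifts the probe in the
opposite direction,
\begin{equation}
f(x)\to b^{-1/2}\sum_{k=0}^{b-1}|k\rangle_B\,f(x+k).
\end{equation}
Finally, he measures $x$ by homodyne detection and keeps the result modulo
$b$, denoted $y$. The record $(y,\tau)$ is returned to the sender, and no
outcome is rejected.

For clarity, consider first the limit of perfect phase estimation. The fiber
acts as a beam splitter with vacuum at its second port. If $x$ and $x'$ refer
to the received and lost modes, it maps
\begin{equation}\label{bs}
\psi\;\to\;\psi(x+x')\,h\big(x-T(x+x')\big),
\end{equation}
where
\begin{equation}
h(z)=(2/\mu)^{1/4}e^{-\pi z^2/\mu},\qquad \mu=cT=(1-T)b,
\end{equation}
is the vacuum wave function. Shifting $x$ by $b$ and $x'$ by $c$ leaves the
argument of $h$ unchanged. Hence $\hat V_a$ becomes $\hat V_b\hat V_c$, and
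$e^{2\pi i\hat x}$ becomes $e^{2\pi i\hat x}e^{2\pi i\hat x'}$. The sender
has fixed both products, and the receiver measures the first factor of each.
The lost mode is thereby confined to a joint eigenspace of $\hat V_c$ and
$e^{2\pi i\hat x'}$, which has dimension $c$. For $c=1$ it has only one state
available, so it holds no which-path information, however many photons it
contains.

To treat finite registers exactly, we use the Zak transform \cite{Zak} of a
mode with integer $d$,
\begin{equation}
\tilde f(x,\varphi)=\sum_{m\in\mathbb Z}e^{-2\pi i\varphi m}f(x+dm).
\end{equation}
It is unitary when $x$ ranges over an interval of length $d$ and $\varphi$
over one of length 1. It satisfies
$\tilde f(x+d,\varphi)=e^{2\pi i\varphi}\tilde f(x,\varphi)$, so that
$\hat V_d$ is diagonal. The density $|\tilde\psi(s,\epsilon_2)|^2$, with
$s=a\epsilon_1\in[-a/2,a/2)$, is the joint distribution of the phases
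$\epsilon_1$ and $\epsilon_2$ of $\hat Z$ and $\hat V_a$. Averaged over the
sender's outcomes, these phases are independent, each with density $|K|^2$.
All sums below converge absolutely, because $\psi$ is a finite superposition
of coherent states.

We transform both outputs of Eq.~(\ref{bs}) and call the difference of the
two summation indices $t$. The amplitude that accompanies $|j\rangle_A$ is
\begin{eqnarray}\label{zak}
&&a^{-1/2}\sum_{t\in\mathbb Z}e^{-2\pi i\varphi t}\,
h\big(x-T(x+x')+\mu t\big)\nonumber\\
&&\qquad\times\;\tilde\psi(x+x'+bt-j,\varphi+\varphi').
\end{eqnarray}
The receiver's estimate multiplies this by $K(\epsilon_3)$, where
$\epsilon_3=\varphi-\tau$, and his memory replaces $x$ by $x+k$. By
Parseval's identity, keeping the homodyne result only modulo $b$ amounts to
setting $x=y$ and integrating the density matrix over $\varphi$. Tracing out
the lost mode amounts to integrating over $\varphi'$ and over one period of
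$x'$.

Put $n=k+bt$ and $\epsilon_2=\varphi+\varphi'$. Each term of the density
matrix contains a product
$\tilde\psi(y+x'+n-j,\epsilon_2)\,\tilde\psi^*(y+x'+n'-j',\epsilon_2)$. The
average over $\hat Z^\nu$ removes the term unless its two position arguments
agree modulo $a$. Let $s$ be their common value. For given $s$, the variable
$x'$ lies in $s-y+\mathbb Z$, and the sum of these terms is invariant under
$x'\to x'+c$, as is seen by shifting $t$ and $t'$ by one. We may therefore
replace the integral over $x'$ by an integral over $s$ and a sum over
$x'=s-y+l$, with $l=0,\dots,c-1$. This forces $j\equiv n+l$ modulo $a$, and
$\tilde\psi$ becomes
$e^{2\pi i\epsilon_2\lfloor(n+l)/a\rfloor}\tilde\psi(s,\epsilon_2)$.

The unnormalized conditional state of the memories is thus
\begin{equation}\label{rho}
\hat\rho(y,\tau)=\mathbb E\;{\rm Tr}_E\,
|\chi^\epsilon\rangle\langle\chi^\epsilon|,
\end{equation}
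where $\mathbb E$ averages over the three independent errors
$\epsilon=(\epsilon_1,\epsilon_2,\epsilon_3)$, and
\begin{eqnarray}\label{chi}
|\chi^\epsilon\rangle&=&\frac1{\sqrt a}\sum_{n\in\mathbb Z}\sum_{l=0}^{c-1}
e^{2\pi i\{\epsilon_2\lfloor(n+l)/a\rfloor
-(\tau+\epsilon_3)\lfloor n/b\rfloor\}}\nonumber\\
&&\times\;h(z_{nl}-b\epsilon_1)\,|j\rangle_A|k\rangle_B|l\rangle_E .
\end{eqnarray}
Here $j=(n+l)\bmod a$, $k=n\bmod b$, and $z_{nl}=y+n-T(n+l)$. The trace of
$\hat\rho$ is the probability density of the record relative to the uniform
average $\langle\cdot\rangle=b^{-1}\int_0^b dy\int_0^1d\tau$. We call
${\rm Tr}_E|\chi^0\rangle\langle\chi^0|$ the ideal state. Its rank is at most
$c$. For $c=1$ it is the pure state
\begin{equation}\label{pure}
\sum_{n\in\mathbb Z}e^{-2\pi i\tau\lfloor n/b\rfloor
-\pi(n+ay)^2/(ab)}\,|n\bmod a\rangle|n\bmod b\rangle,
\end{equation}
up to normalization.

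Averages over the record follow from one identity. The quantities $j$, $k$,
and $z_{nl}$ are invariant under $(n,l)\to(n+b,l+c)$. Instead of the
representatives with $0\le l<c$, we may thus sum over those with $n+l=j$.
Then $z_{nl}=y+k+bt-Tj$ covers the real line once as $y$ and $t$ vary, so
that for any integrable $f$
\begin{equation}\label{unfold}
\Big\langle\sum_{n,l}f(j,k,z_{nl})\Big\rangle
=\frac1b\sum_{j,k}\int dz\,f(j,k,z).
\end{equation}

In order to bound the effect of the errors, we compute the average $I$ of
$\langle\chi^0|e^{-i\Gamma}|\chi^\epsilon\rangle$. The phase $\Gamma(y,l)$
acts on $E$ only and is ours to choose. The integral over $\tau$ keeps only
terms with equal $(n,l)$. With $z=z_{nl}$, we have
\begin{eqnarray}
\lfloor n/b\rfloor&=&(z-y+Tl)/\mu-k/b,\nonumber\\
\lfloor(n+l)/a\rfloor&=&T(z-y+Tl)/\mu+(l-j)/a.\nonumber
\end{eqnarray}
We let $\Gamma$ cancel the parts of the phase that depend explicitly on $y$
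and $l$. By Eq.~(\ref{unfold}), the rest factorizes into a Gaussian integral
and two finite sums,
\begin{eqnarray}\label{overlap}
|I|^2&=&e^{-\pi[b^2\epsilon_1^2+(T\epsilon_2-\epsilon_3)^2]/\mu}\nonumber\\
&&\times\Big|\frac1a\sum_je^{-2\pi i\epsilon_2j/a}\Big|^2
\Big|\frac1b\sum_ke^{2\pi i\epsilon_3k/b}\Big|^2.
\end{eqnarray}
Since $j/a$ and $k/b$ have variances below $1/12$, the last two factors are
at least $1-\pi^2\epsilon_2^2/3$ and $1-\pi^2\epsilon_3^2/3$.

By Uhlmann's theorem, $|I|^2$ is a lower bound on the fidelity between the
states with errors $\epsilon$ and $0$, where each state comprises the
memories and the record. The fidelity is concave in one argument
\cite{Jozsa}, so we can average over $\epsilon$ using Eq.~(\ref{mse}). The
actual and ideal states therefore have fidelity at least $1-\delta$, with
\begin{equation}\label{delta}
\delta=\frac{\pi^3}{16L^2}\left(\frac{b^2+T^2+1}{\mu}+\frac{2\pi}3\right).
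\end{equation}
Subsequent processing cannot lower this fidelity, and all probabilities
differ from their ideal values by at most $\sqrt\delta$. Each additional
register spin divides $\delta$ by four.

We next determine how much entanglement the ideal state contains. Let
$\hat R_A$ and $\hat R_B$ be the marginals of
$|\chi^0\rangle\langle\chi^0|$. Their trace $P(y,\tau)$ has
$\langle P\rangle=1$. The quantity ${\rm Tr}\,\hat R_A^2$ is a sum over four
index pairs $(n+bt,l)$, $(n,l)$, $(n',l')$, and $(n'+bt',l')$, in which the
middle two share their value of $j$, as do the outer two. The integral over
$\tau$ sets $t'=t$, and then the second condition follows from the first. As
$(n',l')$ runs over the pairs with the same $j$ as $(n,l)$, the difference
$m=z_{n'l'}-z_{nl}$ takes every integer value once. Equation~(\ref{unfold})
gives
\begin{eqnarray}\label{purity}
\langle{\rm Tr}\,\hat R_A^2\rangle&=&\frac1a\sum_{m,t}\int dz\,
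h(z)\,h(z+\mu t)\nonumber\\
&&\qquad\times\;h(z+m)\,h(z+m+\mu t)\nonumber\\
&=&\frac1{a\sqrt\mu}\sum_{m,t}e^{-\pi m^2/\mu-\pi\mu t^2}
=\frac{\vartheta(\mu)^2}{a}.\qquad
\end{eqnarray}
Here $\vartheta(u)=\sum_{m\in\mathbb Z}e^{-\pi um^2}$, and we used the
Poisson relation $\vartheta(1/u)=\sqrt u\,\vartheta(u)$.

The mean entropy of the sender's memory is
$-\langle{\rm Tr}\,\hat R_A\log_2\hat R_A\rangle+\langle P\log_2P\rangle$. By
Jensen's inequality, the first term is at least
$-\log_2\langle{\rm Tr}\,\hat R_A^2\rangle$ and the second is nonnegative.
The joint entropy of the memories is at most $\log_2c$. The hashing
inequality \cite{Devetak} states that the difference $S(A)-S(AB)$, here
conditioned on the record, is an achievable distillation rate. This rate
obeys
\begin{equation}\label{rate}
\mathcal R\;\ge\;-\log_2(1-T)-2\log_2\vartheta(cT).
\end{equation}
For finite $L$ it changes by $O(\sqrt\delta\,\log(b/\delta))$, by continuity
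of the conditional entropy \cite{Winter}.

The gap in Eq.~(\ref{rate}) decays as $e^{-\pi cT}$. Any transmission can be
attenuated to a nearby rational value, and $a,b,c$ can be multiplied by a
common integer. The scheme therefore approaches $Q_2$ for every $0<T<1$. For
$c=1$, the rate $\mathcal R$ is simply the mean entanglement of the pure
state (\ref{pure}), and the gap tends to $0.24$ ebit at low loss. At $T=2/3$,
where $Q_2=1.585$, we obtain at least $0.94$, $1.49$, and $1.57$ ebits per
pulse for $c=1$, 2, and 3. The qubit scheme based on unambiguous state
discrimination \cite{Azuma09,Cui} yields about $0.20$.

Because the state (\ref{pure}) is pure and known, it can be made maximally
entangled without a second copy. Take $c=1$ and $b\ge3$, so that
$\mu=T\ge3/4$ and $a\equiv1$ modulo $b$. In $\hat R_B$, the index $n=k+bt$ is
paired with $n+am$. Poisson summation over $t$ gives
\begin{eqnarray}\label{RB}
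\hat R_B&=&\frac1b\sum_{k,m}\omega_{km}\,g_{km}\,
|k\rangle\langle k+m\bmod b|,\\
g_{km}&=&\sum_{m'}e^{-\pi(m^2+m'^2)/(2T)}\,
e^{2\pi im'(y+k/a+m/2)/T},\nonumber
\end{eqnarray}
with $\omega_{km}=e^{2\pi i\tau\lfloor(k+am)/b\rfloor}$. Each $g_{km}$ is
positive, since it equals $T\sum_th(z_{n0})h(z_{n0}+m)$. The largest
eigenvalue $\lambda$ of $\hat R_B$ is at most its largest absolute row sum,
so $\lambda\le b^{-1}\max_k\sum_mg_{km}$.

For fixed $m'$, the sum $\sum_me^{-\pi m^2/(2T)}e^{i\pi mm'/T}$ is real and
positive, again by Poisson summation. Replacing the remaining phase factors
by one thus gives
\begin{eqnarray}
b\lambda&\le&\sum_{m,m'}e^{-\pi(m^2+m'^2)/(2T)}\cos(\pi mm'/T)\nonumber\\
&\le&2T\,\vartheta(2T)^2-6e^{-\pi/T}.
\end{eqnarray}
In the second step we bounded each cosine by one, except in the four terms
with $|m|=|m'|=1$, where $\cos(\pi/T)=-\cos(\pi/b)\le-\frac12$. Since
$3/4\le T<1$,
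\begin{equation}
\lambda\le\frac2a\left[\vartheta(3/2)^2-3e^{-4\pi/3}\right]
<0.991\times\frac2a .
\end{equation}
Only terms in which $b$ divides both $m$ and $m'$ contribute to the trace of
Eq.~(\ref{RB}). Hence $P\ge2-\vartheta(ab/2)^2>0.999$. For \emph{every}
record, all eigenvalues of the normalized state $\hat R_B/P$ are therefore
below $2/a$.

Nielsen's theorem \cite{Nielsen} implies that a pure state whose reduced
eigenvalues are all at most $1/M$ can be converted with certainty into a
maximally entangled state of rank $M$. One measurement by the receiver and one
message to the sender suffice. Given any $T\ge3/4$, we set
\begin{equation}\label{det}
M=\left\lfloor\frac1{2(1-T)}\right\rfloor
\end{equation}
and attenuate the channel to the transmission $1-1/a$ with $a=2M$. A single
pulse then delivers $\log_2M$ ebits deterministically, with fidelity at least
$1-\delta$. For $M=2$, which covers segments of up to 7~km at 0.17~dB/km, we
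have $\delta<32/L^2$. No protocol reaches arbitrarily high fidelity with
certainty for $M>1/(1-T)$, since repeating it and hashing would exceed $Q_2$.
Equation~(\ref{det}) is thus optimal up to a factor of two and rounding.

For the 10~km segment we use $(a,b,c)=(3,2,1)$, so that $\delta<20/L^2$. Let
$\lambda_\pm$ be the two eigenvalues of $\hat R_B$. A local filter at the
receiver \cite{Procrustean} heralds a Bell pair with probability
$\langle2\lambda_-\rangle=1-\langle\lambda_+-\lambda_-\rangle$. Now
$(\lambda_+-\lambda_-)^2=2\,{\rm Tr}\,\hat R_B^2-P^2$, and purity implies
${\rm Tr}\,\hat R_B^2={\rm Tr}\,\hat R_A^2$. Equation~(\ref{purity}) and
$\langle P^2\rangle\ge1$ then give
\begin{equation}
\langle2\lambda_-\rangle\ge1-\sqrt{\vartheta(3/2)^2-1}>0.809 .
\end{equation}
In the ideal protocol a heralded pair always passes a test for the Bell
state. In the actual protocol, heralding followed by failure of this test
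therefore has probability at most $\delta$. We conclude that
\begin{equation}\label{tenkm}
P_{\rm s}\ge0.809-\frac{\sqrt{20}}L,\qquad
F\ge1-\frac{20}{P_{\rm s}L^2}.
\end{equation}
Six-spin registers give $P_{\rm s}>0.73$ and $F>0.993$. Nine-spin registers
give $P_{\rm s}>0.80$ and $F>0.9999$. Both figures improve together, so the
trade-off between fidelity and success probability is gone. This is
consistent with Ref.~\cite{AzumaKato}, because our probe is entangled with
more than one qubit.

As an example, consider the 1280~km channel of Ref.~\cite{vanLoock}, with 128
segments and $L=2^{10}$. A station needs 13 spins if one register serves both
of its neighbors. Each heralded pair has infidelity below $2.4\times10^{-5}$.
After twirling to Bell-diagonal form, these errors at most add under
swapping, and the final fidelity exceeds $0.996$ with no purification at any
level. The mean number of attempts until all segments have succeeded is at
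most $\sum_{m\ge0}\min(1,128\times0.2^m)<4.3$. If each attempt takes the
round-trip time of 0.1~ms, pairs are delivered at more than 2~kHz. Rates of
order 100~Hz were found for this distance in Refs.~\cite{vanLoock,Bernardes},
although Ref.~\cite{vanLoock} includes gate errors and we do not. With
unlimited memory, Eq.~(\ref{rate}) brings the end-to-end rate arbitrarily
close to $Q_2$, which is the capacity of the whole chain \cite{chain}.

Some imperfections are easily included. Any loss between the sender's last
interaction and the receiver's first is part of $T$. If the fiber's vacuum is
replaced by a thermal state with $\bar n$ photons, its vacuum component has
weight $1/(1+\bar n)$, and $\delta$ grows by at most $\bar n$. A homodyne
efficiency $\eta_{\rm d}$ adds independent noise of variance
$b(1-\eta_{\rm d})/(4\pi\eta_{\rm d})$ to $y$. This noise enters
Eq.~(\ref{overlap}) alongside $b\epsilon_1$ and raises $\delta$ by
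$(1-\eta_{\rm d})/[4\eta_{\rm d}(1-T)]$. Neither correction depends on the
brightness of the pulse.

We have not analyzed loss within the sequences of controlled displacements,
errors in spin gates, or memory decay. These will matter in an experiment.
The pulse carries $O(aL^2)$ photons in the fiber, and the calibration of $T$
and of the optical phase must improve as $L$ grows. We also leave open
whether one pulse can give a perfect Bell pair with certainty for
$1/2\le T<3/4$.

In summary, matching a lattice of coherent states to the fiber transmission
confines the lost light to a small known subspace. When this subspace is one
dimensional, each pulse produces pure entanglement, and for $T\ge3/4$ it
produces maximal entanglement with certainty. When the subspace is large, the
rate approaches the channel capacity. Both regimes are reached with coherent
light, weak dispersive interactions, and homodyne detection.

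\begin{thebibliography}{99}
\bibitem{note} Reference~\cite{AzumaKato} bounds $P_{\rm s}\bar C$, where
$\bar C$ is the mean concurrence, by the concave envelope of
$\max_u u^{(1-T)/T}\sqrt{(1-u)(2P_{\rm s}+u-1)}$. For $T=2/3$ this function
is at most $(P_{\rm s}+0.4)/\sqrt5$, because the difference of the squares is
a quadratic in $P_{\rm s}$ with nonpositive discriminant. For two qubits,
$F\le(1+\bar C)/2$; see F. Verstraete and H. Verschelde, Phys. Rev. A
{\bf 66}, 022307 (2002).
\end{thebibliography}

\end{document}
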